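\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OCC}{\mathrm{OCC}}
\newcommand{\NCC}{\mathrm{OCC^{NOF}}}
\newcommand{\gip}{\mathrm{GIP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Deterministic Lifting for\\ One-Way Number-on-Forehead Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lifting theorems carry lower bounds from a simple model to a richer one. Yang and Zhang (arXiv 2025) proved such a theorem for the \textit{Number-on-Forehead (NOF)} model: composing a two-party function with the generalized inner product preserves its deterministic one-way complexity up to a constant factor.

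We give a short, self-contained proof by direct simulation. Alice freezes the gadget input at a random point and sends the NOF transcript. By a union bound, this confuses only a few of her inputs, and those are given messages of their own. The density argument and the largeness lemma of the original proof are no longer needed. The one remaining estimate is a Cauchy--Schwarz induction, which we prove in full.

The simpler proof also gives more. With the same gadget, lifting loses at most \textit{five bits}, for every prime field and every number of players, and the outer function may be partial.
\end{abstract}

\section{Introduction}

A lifting theorem says that once a function is composed with a suitable gadget, a strong model can do little more than simulate a weak one. The best-known theorems of this kind, beginning with that of Raz and McKenzie~\cite{RM99}, pass from decision trees to two-party protocols. Much less is known for the Number-on-Forehead (NOF) model of Chandra, Furst, and Lipton~\cite{CFL83}, where the views of the players overlap.

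Yang and Zhang~\cite{YZ25} showed that deterministic one-way lower bounds lift from two parties to the NOF model, with the generalized inner product as the gadget. Wang and Wu~\cite{WW26} then proved randomized and quantum versions for conservative protocols, in which the last player sees only the output of the gadget. Chenyu Wang~\cite{Wan26} removed this restriction for randomized protocols, using linear programming duality and a much longer gadget.

The deterministic theorem is proved in~\cite{YZ25} by contradiction, through a search for two inputs that a cheap protocol confuses. This suggests a question.

\begin{center}
\textit{Can the two-party protocol be read off directly from the NOF protocol?}
\end{center}

We show that it can, and that doing so removes the combinatorial half of the original proof.

\subsection{Our Contribution}

We begin with the lifted problem of~\cite{YZ25}. Throughout, $q$ is a prime, $[q]$ is identified with $\F_q$, and logarithms have base $2$.

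\begin{definition}
For $x=(x_1,\dots,x_k)\in(\F_q^r)^k$, let
\[
\gip_{q,r}^k(x)=\sum_{j\in[r]}\prod_{i\in[k]}x_{i,j}\in\F_q .
\]
For $f:[q]\times[q]\to\{0,1\}$, the lifted function is $(f\circ\gip_{q,r}^k)(x,z)=f(z,\gip_{q,r}^k(x))$. It is computed by $k+1$ players. Player $i\in[k]$ sees $z$ and every block of $x$ other than $x_i$, and the last player sees $x$ but not $z$.
\end{definition}

Write $\OCC$ and $\NCC$ for deterministic one-way complexity in the two-party and NOF models. The main theorem of~\cite{YZ25} states that $\NCC(f\circ\gip_{q,r}^k)=\Theta(\OCC(f))$ whenever $r\ge 2^{k+1}$. We prove it in the following sharper form.

\begin{theorem}\label{thm:main}
Let $q$ be any prime, $k\ge1$, and $r\ge2^{k+1}$. Let $f:[q]\times[q]\to\{0,1\}$ be a total or partial function, and put $c=\NCC(f\circ\gip_{q,r}^k)$. Then
\[
c\;\le\;\OCC(f)\;\le\;\lceil\log(2^c+c^4)\rceil\;\le\;\min\{c+5,\,6c\}.
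\]
In particular, $\NCC(f\circ\gip_{q,r}^k)=\Theta(\OCC(f))$, with constants independent of $q$, $k$, and $r$.
\end{theorem}

For example, the lifted equality function, which separates deterministic from randomized one-way NOF protocols in~\cite{YZ25}, needs at least $\log q-5$ bits for every $k$.

\subsubsection{Comparison with Earlier Proofs}

\paragraph{What is removed.}
The proof in~\cite{YZ25} (we compare with the arXiv version) has four steps. It passes to a set of distinct rows of $f$. It selects a popular transcript. It proves a largeness lemma, by a second-moment count in a bipartite graph, to find two rows that share this transcript on a dense set. Finally, it proves that the gadget takes every value on that set. The argument loses a factor of three, and the bound in its last step is positive only for $q>4k^2$.

We drop the first three steps. No transcript or pair of rows has to be selected, because we can afford to sum over all of them. From the last step we need only that a cylinder intersection missing a value of the gadget is small. The condition on $q$ disappears because we sample the gadget input with nonzero entries, so that silent players affect only the coefficients of the gadget.

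\paragraph{What is borrowed.}
That two rows and a transcript determine a cylinder intersection missing a value is the key observation of~\cite{YZ25}. We also still use a character sum. Lemma~\ref{lem:char} is the Cauchy--Schwarz argument of Babai, Nisan, and Szegedy~\cite{BNS92}, which~\cite{YZ25} applies over $\F_q$. Carrying a coefficient vector through the induction is also done in~\cite{Wan26}. The fact that a $c$-bit transcript involves at most $c$ players was exploited by Podolskii and Sherstov~\cite{PS20}. Repairing a random choice by treating its few defects separately is the standard alteration method~\cite{AS16}. No result from these works is assumed below.

\section{Preliminaries}

\paragraph{Communication complexity.}
We use the usual models. For a partial function, a protocol runs on all inputs but has to be correct only where the function is defined.

\begin{definition}[One-way communication]
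Alice holds $z$ and Bob holds $v$. The complexity $\OCC(f)$ is the least $C$ such that Bob can determine $f(z,v)$ from $v$ and a $C$-bit message that depends only on $z$.
\end{definition}

\begin{definition}[One-way NOF communication]
A protocol $\Pi$ is a binary tree. Each internal node belongs to a player $i\in[k]$, who chooses a child as a function of what that player sees. Along every path the players speak in the order $1,\dots,k$, and any of them may be skipped. The leaf reached on input $(x,z)$ is the transcript $\Pi(x,z)$. The last player computes the output from $x$ and the transcript. The cost of $\Pi$ is the depth of the tree, and $\NCC(F)$ is the least cost of a protocol for $F$.
\end{definition}

A protocol of cost $c$ has at most $2^c$ transcripts.

\begin{definition}[Cylinders]
A set of tuples $(x_1,\dots,x_k)$ is a cylinder in direction $i$ if changing $x_i$ never changes membership in it.
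\end{definition}

\section{A Short Proof of the Lifting Theorem}

We write $\gip$ for $\gip_{q,r}^k$. All random blocks $x_i$ are drawn independently and uniformly from
\[
U=(\F_q\setminus\{0\})^r .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Player $1$ can send Alice's message and the last player can act as Bob, so $c\le\OCC(f)$. The last inequality of the theorem is immediate for $c=0$, and for $c\ge1$ it follows from $c^4\le31\cdot2^c$.

For the middle inequality, let $\Pi$ be a protocol of cost $c$ for $f\circ\gip$. If $2^c\ge q$, Alice can send $z$ itself, so assume $2^c\le q-1$. Say that $z$ and $z'$ \textit{conflict} if, for some $v$, the values $f(z,v)$ and $f(z',v)$ are defined and different. A conflicting pair is \textit{bad for $x$} if $\Pi(x,z)=\Pi(x,z')$. We count bad pairs with the next lemma, whose proof is in Section~\ref{sec:small}.

\begin{lemma}\label{lem:small}
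Let $r\ge2^{k+1}$, and let $S\subseteq(\F_q^r)^k$ be an intersection of at most $c$ cylinders, where $c<q$. If $\gip$ misses some value $v\in\F_q$ on $S$, then
\[
\Pr_{x\in U^k}[x\in S]\le\frac{c^4}{(q-1)^3}.
\]
\end{lemma}

Fix a pair $z,z'$ that conflicts at $v$, fix a transcript $\pi$, and let
\[
S=\{x\in(\F_q^r)^k:\ \Pi(x,z)=\Pi(x,z')=\pi\}.
\]
At each of the at most $c$ internal nodes on the path to $\pi$, the owner must follow the path on both $(x,z)$ and $(x,z')$. Each such condition defines a cylinder, and $S$ is their intersection. Moreover, no $x\in S$ has $\gip(x)=v$, since the last player would have the same view on two inputs with different answers. So Lemma~\ref{lem:small} applies to $S$. Summing over at most $\binom q2\le(q-1)^2$ pairs and at most $2^c\le q-1$ transcripts,
\begin{equation}\label{eq:union}
\E_{x\in U^k}\big[\text{number of pairs that are bad for }x\big]
\;\le\;\binom q2\cdot2^c\cdot\frac{c^4}{(q-1)^3}\;\le\;c^4 .
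\end{equation}

Fix an $x^*$ with at most $c^4$ bad pairs, and mark one element of each bad pair. On input $z$, Alice sends $\Pi(x^*,z)$ if $z$ is unmarked, and a message reserved for $z$ if it is marked. Conflicting inputs never get the same message, so the message and $v$ determine $f(z,v)$. There are at most $2^c+c^4$ messages, and hence $\OCC(f)\le\lceil\log(2^c+c^4)\rceil$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}\label{sec:small}

Put $p=1/(q-1)$ and $\chi(s)=e^{2\pi \mathrm{i}s/q}$. The $q$-th roots of unity sum to zero, so
\begin{equation}\label{eq:roots}
\E_{\alpha\in\F_q\setminus\{0\}}\,\chi(\alpha s)=-p\qquad\text{for every nonzero }s\in\F_q .
\end{equation}
For $a\in\F_q^r$, let $|a|$ be the number of nonzero entries of $a$, and let $G_a(x_1,\dots,x_t)=\sum_{j}a_j\prod_{i\le t}x_{i,j}$.

\begin{lemma}\label{lem:char}
Let $t\ge1$ and $S=S_1\cap\dots\cap S_t$, where $S_i\subseteq U^t$ is a cylinder in direction $i$. For every $a\in\F_q^r$, the quantity $\gamma=\big|\E_{x\in U^t}\,\one_S(x)\chi(G_a(x))\big|$ satisfies $\gamma^{2^{t-1}}\le(tp)^{|a|}$.
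\end{lemma}

\begin{proof}
We use induction on $t$. For $t=1$, the set $S$ is empty or all of $U$, so $\gamma$ is $0$ or $p^{|a|}$ by~\eqref{eq:roots}.

For $t\ge2$, write $x=(y,u)$ with $u=x_t$, and let $T=S_1\cap\dots\cap S_{t-1}$. Membership in $S_t$ depends only on $y$, so Cauchy--Schwarz gives
\[
\gamma^2\le\E_y\big|\E_u\,\one_T(y,u)\chi(G_a(y,u))\big|^2
=\E_{u,u'}\Big[\E_y\,\one_T(y,u)\one_T(y,u')\,\chi(G_b(y))\Big],
\]
where $u,u'\in U$ are independent and $b_j=a_j(u_j-u'_j)$. For fixed $u,u'$, the two indicators define an intersection of cylinders in directions $1,\dots,t-1$, so the induction hypothesis applies to the bracket. Raising to the power $2^{t-2}$ and using Jensen's inequality,
\[
\gamma^{2^{t-1}}\le\E_{u,u'}\big((t-1)p\big)^{|b|}
=\big(p+(1-p)(t-1)p\big)^{|a|}\le(tp)^{|a|}.
\]
The equality holds because the events $u_j=u'_j$ are independent and each has probability $p$.
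\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Merge cylinders that have the same direction. After renumbering the blocks, $S=S_1\cap\dots\cap S_t$, where $S_i$ has direction $i$ and $t\le\min\{c,k\}$. Here $t\ge1$, since $\gip$ takes every value on the whole space. On $S$ we have $\gip(x)-v\ne0$, so~\eqref{eq:roots} gives
\[
p\cdot\Pr_{x\in U^k}[x\in S]=\Big|\E_{\alpha\ne0}\,\chi(-\alpha v)\,\E_{x\in U^k}\,\one_S(x)\chi(\alpha\,\gip(x))\Big|.
\]
Once $\alpha$ and $x_{t+1},\dots,x_k$ are fixed, $\alpha\,\gip(x)=G_a(x_1,\dots,x_t)$ with $a_j=\alpha\prod_{i>t}x_{i,j}\ne0$, so $|a|=r$. By Lemma~\ref{lem:char}, the right-hand side is at most $(tp)^{r/2^{t-1}}$. This is at most $(cp)^4$, because $tp\le cp\le1$ and $r/2^{t-1}\ge4$. Dividing by $p$ proves the lemma.
\end{proof}

\begin{remark}\label{rem:exact}
Doubling the gadget length removes the loss altogether. If $r\ge2^{k+2}$, the last proof gives the bound $c^8/(q-1)^7$. Using $2^c\le q-1$, the expectation in~\eqref{eq:union} is then at most $\frac12(1+2^{-c})(c^2/2^c)^4$. This is less than $1$: it is $0$ for $c=0$, below $0.91$ for $c=3$, and at most $3/4$ otherwise. So some $x^*$ has no bad pair, and $\NCC(f\circ\gip)=\OCC(f)$.
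\end{remark}

\section{Open problems}

We do not know whether the equality in Remark~\ref{rem:exact} already holds for $r=2^{k+1}$.

The randomized theorem of~\cite{Wan26} takes $r=O_k(q/\log q)$, so its gadget input is exponentially longer than the input of $f$. Can a direct simulation give randomized lifting with $r=O(2^k)$?

Finally, our proof never uses the order in which players $1,\dots,k$ speak, so it allows them to interact freely. It does need the last player to stay silent until the output. Lifting two-way complexity to unrestricted NOF protocols, as conjectured in~\cite{YZ25}, is beyond this argument.

\begin{thebibliography}{WW26}

\bibitem[AS16]{AS16}
N.~Alon and J.~H. Spencer.
\newblock \textit{The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem[BNS92]{BNS92}
L.~Babai, N.~Nisan, and M.~Szegedy.
\newblock Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs.
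\newblock \textit{Journal of Computer and System Sciences}, 45(2):204--232, 1992.

\bibitem[CFL83]{CFL83}
A.~K. Chandra, M.~L. Furst, and R.~J. Lipton.
\newblock Multi-party protocols.
\newblock In \textit{STOC}, pages 94--99, 1983.

\bibitem[PS20]{PS20}
V.~V. Podolskii and A.~A. Sherstov.
\newblock Inner product and set disjointness: Beyond logarithmically many players.
\newblock \textit{ACM Transactions on Computation Theory}, 12(4), 2020.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
\newblock Separation of the monotone NC hierarchy.
\newblock \textit{Combinatorica}, 19(3):403--435, 1999.

\bibitem[Wan26]{Wan26}
C.~Wang.
\newblock Randomized lifting for one-way number-on-forehead communication.
\newblock arXiv:2609.32542, 2026.

\bibitem[WW26]{WW26}
H.~Wang and P.~Wu.
\newblock In \textit{MFCS}, article 78, 2026.
\newblock doi:10.4230/LIPIcs.MFCS.2026.78.

\bibitem[YZ25]{YZ25}
G.~Yang and J.~Zhang.
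\newblock Deterministic lifting theorems for one-way number-on-forehead communication.
\newblock arXiv:2506.12420, 2025. Also ECCC TR25-073, revised in 2026.

\end{thebibliography}

\end{document}
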